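\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf STABLE TWO-DIMENSIONAL SOLITONS\\ IN TWO-COMPONENT ACTIVE KERR SYSTEMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf ABSTRACT}\end{center}
The two-dimensional soliton of a Kerr medium is unstable, and uniform gain
destabilizes its background as well. We prove that linear coupling to a
detuned lossy core can remove both instabilities. The model consists of two
cubic equations with neither nonlinear loss nor saturation. For weak
coupling, we obtain a stability criterion for the fundamental solitons which
is necessary and sufficient, apart from borderline cases. Stable solitons
occupy a narrow open window, bounded by a zero eigenvalue on one side and by
an oscillatory instability on the other. If the cores have equal diffraction
and the passive loss $\Gamma$ is large, the window exists when the detuning
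$\delta$ satisfies $1/\sqrt3<\delta/\Gamma<\sqrt3$. For a diffractionless
passive core, the criterion is solved at all $\Gamma$. Inside the window, both
the soliton and the zero solution are nonlinearly and exponentially stable.

\newpage
A soliton in a lossy medium must be fed by gain, but uniform linear gain
amplifies noise too. For this reason, the exact pulse of the cubic complex
Ginzburg-Landau (GL) equation \cite{PS} is unstable. Malomed and Winful
\cite{MW} proposed a remedy which needs no higher-order nonlinearity. The
active waveguide is coupled to a passive one, which drains weak radiation more
efficiently than it drains the soliton. They derived an adiabatic equation for
the amplitude of a one-dimensional (1D) soliton, and conjectured that its
stable fixed point is stable in the full system. Simulations confirmed this
\cite{AM1}. Later, exact pulses were found for a linear passive core
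\cite{AM2}, and their transformation into breathers was observed numerically
\cite{SM}; see the review \cite{Chaos}.

The two-dimensional (2D) problem is harder, because the underlying nonlinear
Schr\"odinger (NLS) soliton, the Townes soliton, is itself unstable. Its power
does not depend on its width, so an amplitude equation cannot decide
stability, and small perturbations may alter the dynamics completely
\cite{FP}. The closest earlier work is that of Paulau {\it et al.}
\cite{Paulau}, who found stable 2D solitons and vortices numerically in a
cubic GL equation coupled to a linear filter; see also \cite{Firth,Rev}. In
their computations the cubic term is lossy and the feedback supplies gain.
They also pointed out that the nonlinear frequency shift, combined with a
filter, acts as an effective saturation. We know of no stability proof, or
analytical stability criterion, for 2D solitons in these models.

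In this work we give both, for a purely conservative Kerr nonlinearity and a
power-conserving coupling. The model is
\begin{align}
iu_z+\nabla^2u+|u|^2u-i\gamma_0u-i\gamma_1\nabla^2u+\kappa v&=0,\label{u}\\
iv_z+D\nabla^2v+|v|^2v-\delta v+i\Gamma v+\kappa u&=0,\label{v}
\end{align}
where $\nabla^2$ acts on $(x_1,x_2)\in\mathbb R^2$. Here $\gamma_0$ and
$\gamma_1>0$ are the gain and filtering in the active core, $\kappa$ is the
coupling, and $\Gamma>0$, $\delta$ and $D$ are the loss, detuning and
diffraction coefficient of the passive core. Up to a rescaling of the
coordinate, the system of Ref.~\cite{MW} is the 1D case with $D=1$,
$\delta=0$. The passive core has $D=0$ in Refs.~\cite{AM2,SM}. We call a
soliton {\it stable} if every solution starting close enough to it in the
Sobolev space $H^2\times H^2$ converges exponentially to a shifted and
phase-rotated copy of it. No symmetry of the perturbation is assumed.

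By scaling, we set the soliton's propagation constant $\omega$ equal to 1.
Weak coupling means
\[
\kappa^2=\varepsilon\ll1,\qquad\gamma_0=\varepsilon g,\qquad
\gamma_1=\varepsilon h,
\]
with $\Gamma,\delta,D$ fixed and $h$ in a compact interval
$I\subset(0,\infty)$. Replacing $(u,v)$ by $(u,i\kappa w)e^{iz}$, we obtain
\begin{equation}\label{sys}
\begin{aligned}
u_z&=-iAu+i|u|^2u+\varepsilon(gu-hXu-w),\\
w_z&=-(\Gamma+iB)w+i\varepsilon|w|^2w+u,
\end{aligned}
\end{equation}
where $X=-\nabla^2$, $A=1+X$, and $B=1+\delta+DX$. We identify $X$ with the
squared wavenumber. The response of the passive core is
$(\Gamma+is)^{-1}=p(s)-iq(s)$, with
\[
p(s)=\frac{\Gamma}{\Gamma^2+s^2},\qquad q(s)=\frac{s}{\Gamma^2+s^2}.
\]
Primes on $p,q$ denote $d/ds$, and an omitted argument means $s=B$.

We begin with the zero solution. At each $X$, the linearization of (\ref{sys})
has one growth rate close to $-\Gamma$ and another equal to
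$\varepsilon[g-hX-p(\delta+(D-1)X)]+O(\varepsilon^2)$. The relevant condition
is therefore
\begin{equation}\label{bg}
g<\min_{X\ge0}\left[hX+p(\delta+(D-1)X)\right].
\end{equation}
If the opposite strict inequality holds, the background is unstable for small
$\varepsilon$. The sufficiency of (\ref{bg}) will be proved below, together
with the stability of the soliton.

Next, we recall the needed properties of the Townes soliton $Q(r)$, the
positive, radially decreasing solution of $AQ=Q^3$. Let $L_-=A-Q^2$ and
$L_+=A-3Q^2$. The kernel of $L_-$ is spanned by $Q$, and that of $L_+$ by
$\partial_1Q,\partial_2Q$ \cite{WK}. Put
$Q_\omega=\sqrt\omega\,Q(\sqrt\omega r)$,
$S=\partial_\omega Q_\omega|_{\omega=1}=(Q+rQ')/2$, and $T=r^2Q/8$. Then
\begin{equation}\label{chain}
L_+Q=-2Q^3,\quad L_+S=-Q,\quad L_-T=-S,\quad L_+\rho=-T,
\end{equation}
the last equation defining a radial function $\rho$. All these functions decay
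exponentially, with their derivatives \cite{WK,Li}. We also use the following
fact.

\medskip\noindent
(L) {\it The NLS equation linearized about $Q$ has no square-integrable
eigenfunction with a nonzero eigenvalue, either isolated or embedded in the
continuous spectrum.}

\medskip\noindent
This is contained in Theorem 1.1 of Li \cite{Li}. Its proof rests on a
coercivity property verified with computer assistance in Ref.~\cite{FMR}.
That is the only computer-assisted input to the present work.

We write $\langle f_1,f_2\rangle=\int f_1\cdot f_2\big/\int Q^2$ (a bilinear
pairing), and $\langle f\rangle=\langle Q,f(X)Q\rangle$. Let
\[
V=\langle Q,r^2Q\rangle,\qquad m=\langle Q,Q^5\rangle,\qquad
n=\langle Q,r^2Q^5\rangle .
\]
Differentiating $\int r^{2j}Q_\omega^l$ in $\omega$ and using (\ref{chain}),
one finds $\langle X\rangle=1$, $\langle Q,Q^3\rangle=2$, and
\begin{equation}\label{mom}
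\begin{gathered}
\langle S,Q\rangle=\langle S,Q^2T\rangle=0,\quad
\langle S,Q^3\rangle=\tfrac12,\quad \langle S,Q^5\rangle=\tfrac m3,\quad
\langle S,Q^4T\rangle=\tfrac n{48},\\
\langle S,T\rangle=\langle\rho,Q\rangle=-\tfrac V{16},\quad
\langle\rho,Q^3\rangle=\tfrac V{16},\quad
\langle S,S\rangle=\langle T,Q\rangle=\tfrac V8 .
\end{gathered}
\end{equation}
In addition, $\langle Q_\omega,f(X)Q_\omega\rangle=\langle f(\omega X)\rangle$,
whence $2\langle Q,fS\rangle=\langle X\,df/dX\rangle$.

We now construct the soliton $(U,W)$ in radial $H^4$ functions, treating $g$
as an unknown. The stationary equation for $W$ is solved by contraction, and
gives $W=(p-iq)U+O(\varepsilon)$. Insert $U=Q+\varepsilon(U_1+iU_2)$, with
$\langle U_2,Q\rangle=0$, into the first equation (\ref{sys}) and divide by
$\varepsilon$. At $\varepsilon=0$, what remains is
\begin{equation}\label{U1}
L_+U_1=qQ,\qquad L_-U_2=-GQ,\qquad G\equiv g-hX-p .
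\end{equation}
This is an invertible linear problem for $(U_1,U_2,g)$. Its solvability
condition $\langle G\rangle=0$ is the power balance,
\begin{equation}\label{g0}
g=g_0\equiv h+\langle p\rangle .
\end{equation}
The implicit function theorem yields a locally unique family of solitons,
analytic in the parameters, with $g=g_0+O(\varepsilon)$. We call them the
fundamental solitons. Below, $G,U_1,U_2$ denote their values at
$\varepsilon=0$.

Let ${\cal L}$ be the linearization of (\ref{sys}) about $(U,W)$. We separate
real and imaginary parts, so that $i$ becomes the rotation matrix $J$, and
consider perturbations $(\phi,\psi)e^{\lambda z}$. For
${\rm Re}\,\lambda>-\Gamma/2$, the second equation gives
$\psi=R_\varepsilon\phi$, where $R_\varepsilon=R_0+O(\varepsilon)$ and
$R_0=(\lambda+\Gamma+JB)^{-1}$. The eigenvalue problem becomes
\begin{equation}\label{T}
{\cal T}\phi\equiv(-JH-\lambda+\varepsilon P)\phi=0,\qquad
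P=g-hX-R_\varepsilon+K,
\end{equation}
where $H={\rm diag}(L_+,L_-)$. The matrix $K$ has entries in $H^4$, and comes
from the difference between $U$ and $Q$. At $\varepsilon=0$,
\[
K=2Q\begin{pmatrix}-U_2&-U_1\\3U_1&U_2\end{pmatrix},\qquad
R_0=\tilde p-J\tilde q,
\]
where $\tilde p,\tilde q$ are $p,q$ with $\Gamma$ replaced by
$\Gamma+\lambda$:
\[
\tilde p=p-\lambda q'-\tfrac12\lambda^2p''+\dots,\qquad
\tilde q=q+\lambda p'-\tfrac12\lambda^2q''-\tfrac16\lambda^3p'''+\dots
\]
For $\phi=(\phi_1,\phi_2)$, put $\phi^\sharp=(\phi_2,\phi_1)$. At
$\varepsilon=0$ we have
$\langle\phi^\sharp,{\cal T}f\rangle=\langle({\cal T}\phi)^\sharp,f\rangle$
for all $f$, and
\begin{align}
\langle\phi^\sharp,P\phi\rangle={}&2\langle\phi_2,(g_0-hX-\tilde p)\phi_1\rangle
-\langle\phi_2,(\tilde q+2QU_1)\phi_2\rangle\nonumber\\
&+\langle\phi_1,(\tilde q+6QU_1)\phi_1\rangle.\label{form}
\end{align}

Consider first the eigenvalues in a small fixed disc $|\lambda|\le r_0$. The
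operator ${\cal T}$ preserves angular harmonics. On the harmonics of order two
and higher it is invertible, since $H$ is. In the radial sector, take
\[
\phi^0=(\lambda S-\lambda^3\rho,\;Q-\lambda^2T),\qquad e=(\rho,0).
\]
By (\ref{chain}), ${\cal T}\phi^0=\lambda^4e$ at $\varepsilon=0$. Choose a
bounded functional $\ell$ with $\ell(\phi^0)=1$ for all $\lambda$, and solve
\[
{\cal T}\phi=Ee,\qquad\ell(\phi)=1
\]
for $\phi$ and the number $E$. Because $\langle Q,\rho\rangle\ne0$, this
problem is invertible at $\lambda=\varepsilon=0$. It defines an analytic
function $E(\lambda,\varepsilon,h)$ whose zeros in $\lambda$ are the radial
eigenvalues, with their algebraic multiplicities. Differentiation in
$\varepsilon$ and pairing with $\phi^{0\sharp}$ give
\begin{equation}\label{E}
E=\lambda^4-\varepsilon\,
\frac{\langle\phi^{0\sharp},P\phi^0\rangle|_{\varepsilon=0}}
{V/16+\lambda^2\langle T,\rho\rangle}+O(\varepsilon\lambda^4)+O(\varepsilon^2).
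\end{equation}
Phase invariance implies $E=0$ at $\lambda=0$ for all $\varepsilon$. According
to (\ref{form}), the numerator in (\ref{E}) equals
$k_1\lambda+k_2\lambda^2+k_3\lambda^3+O(\lambda^4)$, with
\begin{align}
k_1={}&2\langle Q,GS\rangle-\langle p'\rangle=h_*-h,\qquad
h_*\equiv-\langle(1+DX)p'\rangle,\label{k1}\\
k_2={}&2\langle Q,q'S\rangle+\tfrac12\langle q''\rangle+2\langle T,qQ\rangle
+\langle S,qS\rangle+\langle U_1,4Q^2T+6QS^2\rangle,\nonumber\\
k_3={}&-2\langle T,GS\rangle-2\langle\rho,GQ\rangle+\langle Q,p''S\rangle
\nonumber\\
&+2\langle T,p'Q\rangle+\langle S,p'S\rangle+\tfrac16\langle p'''\rangle.
\label{k3}
\end{align}
The function $U_1$ can be eliminated. Let
$S_2=\partial_\omega^2Q_\omega|_{\omega=1}$. Then $L_+S_2=6QS^2-2S$ and
$L_+T=-S-2Q^2T$, so the last term of $k_2$ is $\langle qQ,S_2-2T\rangle$.
Therefore
\[
k_2=\tfrac12\partial_\omega^2
\langle Q_\omega,q(\omega+\delta+DX)Q_\omega\rangle\big|_{\omega=1}
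=\tfrac12\langle(1+DX)^2q''\rangle .
\]

Apply the Weierstrass preparation theorem to $E/\lambda$. The three radial
eigenvalues which accompany the phase mode are the roots of
\begin{equation}\label{cubic}
\lambda^3+a\lambda^2+b\lambda+c=0,
\end{equation}
whose coefficients are real and analytic in $(\varepsilon,h)$:
\begin{equation}\label{abc}
\begin{gathered}
a=\varepsilon[a_1+O(|h-h_*|+\varepsilon)],\qquad
b=\varepsilon[b_1+O(\varepsilon)],\\
c=\varepsilon\left[\frac{16}V(h-h_*)+O(\varepsilon)\right].
\end{gathered}
\end{equation}
Here
\begin{equation}\label{a1b1}
a_1=-\frac{16}V\,k_3\big|_{h=h_*},\qquad
b_1=-\frac8V\langle(1+DX)^2q''\rangle .
\end{equation}

The two sectors with the first angular harmonic are treated in the same way.
Take $\phi^0=(\partial_1Q,-\lambda x_1Q/2)$ and $e=(0,x_1Q/2)$. At
$\varepsilon=0$, ${\cal T}\phi^0=\lambda^2e$ and
$\langle\phi^{0\sharp},e\rangle=-1/4$. Integration by parts in the Fourier
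variables, with $\langle G\rangle=0$, gives
$\langle x_1Q,G\partial_1Q\rangle=-\frac12\langle X\,dG/dX\rangle$. The
coefficient of $\lambda$ in (\ref{form}) is then
$\frac12\langle X(dG/dX+p')\rangle$. Thus each sector contains the
translational eigenvalue $0$ and one drift eigenvalue,
\begin{equation}\label{drift}
\lambda=-2\varepsilon\mu+O(\varepsilon^2),\qquad
\mu\equiv\langle X[h+(D-1)p']\rangle .
\end{equation}

We can now state the criterion. In it, $\mu$ and inequality (\ref{bg}) are
evaluated at $h=h_*$, $g=g_0$, and $\varepsilon$ is sufficiently small.

\medskip\noindent
(i) {\it Suppose that
\begin{equation}\label{crit}
h_*>0,\quad a_1>0,\quad b_1>0,\quad\mu>0,\quad
\mbox{and (\ref{bg}) holds},
\end{equation}
and let $h_*$ be interior to $I$. There are numbers
\begin{equation}\label{window}
h_1=h_*+O(\varepsilon),\qquad
h_2=h_1+\frac V{16}\,a_1b_1\varepsilon+O(\varepsilon^2),
\end{equation}
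such that, for $h_1<h<h_2$, the fundamental soliton and the zero solution are
both stable. For $h\in I$ outside $[h_1,h_2]$, the soliton is linearly
unstable.}

\medskip\noindent
(ii) {\it If any inequality in (\ref{crit}) is strictly reversed, then for
every $h\in I$ the soliton or its background is linearly unstable.}

\medskip
All roots of (\ref{cubic}) have negative real parts exactly when $a>0$ and
$0<c<ab$. If no root has a positive real part, then $a,b\ge0$ and
$0\le c\le ab$. Since $ab=O(\varepsilon^2)$, the latter is possible only for
$h-h_*=O(\varepsilon)$. Together with (\ref{drift}) and the discussion of
(\ref{bg}), this proves (ii). Under (\ref{crit}), both $c/\varepsilon$ and
$(c-ab)/\varepsilon$ have the $h$-derivative $16/V+O(\varepsilon)$. Their
unique zeros are the numbers (\ref{window}). A real eigenvalue passes through
zero at $h_1$, and the pair $\pm i\sqrt b$ crosses the imaginary axis at
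$h_2$. This proves the instability claim of (i). It also shows that, inside the
window, the only spectrum with ${\rm Re}\,\lambda\ge0$, $|\lambda|\le r_0$ is a
semisimple zero eigenvalue, with the three symmetry modes as eigenfunctions.

It remains to control the rest of the spectrum. This needs care, because the
continuous spectrum lies only $O(\varepsilon)$ from the imaginary axis, and
eigenvalues can in general emerge from it \cite{KS}. We claim that, inside the
window,
\begin{equation}\label{res}
\|\phi\|_{H^1}\le\frac C\varepsilon\|{\cal T}\phi\|_{H^1}\qquad
({\rm Re}\,\lambda\ge0,\ |\lambda|\ge r_0,\ \phi\in H^3).
\end{equation}
Let $(\cdot|\cdot)$ be the Hermitian $L^2$ product, and
$\|\phi\|_{H^1}^2=(A\phi|\phi)$. If (\ref{res}) fails, there is a sequence with
$\varepsilon\to0$, $\|\phi\|_{H^1}=1$, and $f\equiv{\cal T}\phi=o(\varepsilon)$
in $H^1$. Along it, $\phi$ tends weakly to zero. Indeed, if a subsequence of
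$\lambda$ converges, any weak limit of $\phi$ is an eigenfunction of $-JH$ with
a nonzero eigenvalue, and vanishes by (L). If $|\lambda|\to\infty$, it suffices
to note that $\lambda\phi$ is bounded in $H^{-1}$.

By Rellich's compactness theorem, $Q^2\phi$ and $K\phi$ tend to zero in $L^2$.
In particular, $(H\phi|\phi)\to1$. Pair the equation ${\cal T}\phi=f$ with
$H\phi$. As $J$ is antisymmetric, we get
\begin{equation}\label{en}
0\le\varepsilon^{-1}({\rm Re}\,\lambda)(H\phi|\phi)
={\rm Re}\,(H\phi|P\phi)+o(1).
\end{equation}
The right-hand side is at most
$-h\|X\phi\|_{L^2}^2+C(\|X\phi\|_{L^2}+1)$, so $\phi$ is bounded in $H^2$. The
equation now implies
\[
(\lambda+JA)\phi=J(A-H)\phi+\varepsilon P\phi-f\to0\quad\mbox{in }L^2 .
\]
Put $R_*=[\Gamma+J(B-A)]^{-1}$. Then $R_*-R_0=R_0R_*(\lambda+JA)$, and both
resolvents have norm at most $1/\Gamma$. Hence $(R_\varepsilon-R_*)\phi\to0$ in
$L^2$. The Hermitian part of $R_*$ is $p(\delta+(D-1)X)$, so
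\[
{\rm Re}\,(H\phi|P\phi)=
\big(A\phi\,\big|\,[g_0-h_*X-p(\delta+(D-1)X)]\phi\big)+o(1).
\]
By (\ref{bg}), this is eventually below a negative constant. That contradicts
(\ref{en}), and proves (\ref{res}).

Restoring $\psi$, we see that ${\cal L}-\lambda$ is uniformly bounded below in
$H^1\times H^1$ on the region indicated in (\ref{res}). This region is
connected and contains large positive $\lambda$, which belong to the resolvent
set. So the resolvent exists and is uniformly bounded there. Differentiating
the resolvent equation in $x_j$ gives the same conclusion in $H^2\times H^2$,
because the commutator of $\partial_j$ and ${\cal L}$ is bounded on $H^1$.

Let $\Pi$ be the spectral projection onto the symmetry modes. A strongly
continuous semigroup on a Hilbert space decays exponentially if the resolvent
of its generator is uniformly bounded for ${\rm Re}\,\lambda\ge0$ (the
Gearhart-Pr\"uss theorem \cite{Pruss}). Thus
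$\|e^{z_0{\cal L}}(1-\Pi)\|\le1/4$ for some $z_0$. Since $H^2$ is an algebra,
a small perturbation $\xi$ evolves over the distance $z_0$ into
\[
\Pi\xi+e^{z_0{\cal L}}(1-\Pi)\xi+O(\|\xi\|^2).
\]
A shift and a phase rotation of the soliton, of size $O(\|\xi\|)$, absorb
$\Pi\xi$ up to $O(\|\xi\|^2)$. The remaining perturbation has norm at most
$\|\xi\|/2$. The symmetries preserve the norm and commute with the evolution,
so this step can be iterated, and the successive shifts and rotations converge
geometrically. Hence the soliton is stable. For the zero solution, the proof of
(\ref{res}) works with $Q=K=0$ in the whole half-plane
${\rm Re}\,\lambda\ge0$, and one takes $\Pi=0$. This completes the proof
of (i).

We now show that conditions (\ref{crit}) can be met. The required derivatives
are
\begin{equation}\label{der}
\begin{gathered}
p'=-\frac{2\Gamma s}{(\Gamma^2+s^2)^2},\qquad
p''=\frac{2\Gamma(3s^2-\Gamma^2)}{(\Gamma^2+s^2)^3},\\
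p'''=\frac{24\Gamma s(\Gamma^2-s^2)}{(\Gamma^2+s^2)^4},\qquad
q''=\frac{2s(s^2-3\Gamma^2)}{(\Gamma^2+s^2)^3}.
\end{gathered}
\end{equation}
Take first $D=0$. Then $p,q$ and their derivatives are numbers, evaluated at
$s_0=1+\delta$. We have $h_*=-p'$, $\mu=2h_*$, and $G=h_*(2-A)$. From
$AQ=Q^3$, $AS=3Q^2S-Q$ and (\ref{mom}), it follows that $\langle T,GS\rangle=0$
and $\langle\rho,GQ\rangle=-3h_*V/16$. Therefore
\begin{equation}\label{D0}
k_3=\tfrac38V(h_*+p')+\tfrac16p'''=\tfrac16p''',\qquad
a_1=-\frac{8p'''}{3V},\qquad b_1=-\frac{8q''}V .
\end{equation}
Thus $h_*,a_1,b_1,\mu$ are all positive exactly when
$\Gamma<s_0<\sqrt3\,\Gamma$. In this range,
\[
p(s)-p(s_0)+h_*(s-s_0)=
\frac{\Gamma(s-s_0)^2(2ss_0+s_0^2-\Gamma^2)}{(\Gamma^2+s^2)(\Gamma^2+s_0^2)^2}
\]
is positive for $s\ge0$, $s\neq s_0$. Setting $s=|\delta-X|$, we find
\[
h_*X+p(\delta-X)-g_0\ge2h_*\min(\delta,X),
\]
with equality only if $|\delta-X|=s_0$. So (\ref{bg}) holds for $\delta>0$. For
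$\delta<0$ it is strictly violated: at $X=1+2\delta$ if $\delta\ge-1/2$, and at
$X=0$ otherwise. Restoring the propagation constant, we conclude that {\it for
$D=0$, conditions (\ref{crit}) are equivalent to}
\begin{equation}\label{resD0}
\delta>0,\qquad 1<\frac{\omega+\delta}\Gamma<\sqrt3 .
\end{equation}
For example, $\omega=\Gamma=1$ and $\delta=1/2$ give stable solitons with
$\gamma_0=\frac{100}{169}\kappa^2+O(\kappa^4)$ and
$\gamma_1=\frac{48}{169}\kappa^2+O(\kappa^4)$.

Next, we take $D=1$, as in Ref.~\cite{MW}. Now $\mu=h_*$, and (\ref{bg}) reads
$g_0<p(\delta)$. Let $\Gamma$ be large, with $\delta/\Gamma$ fixed. The $j$th
derivatives of $p$ and $q$ are $O(\Gamma^{-j-1})$ uniformly in $s$. In all the
pairings we may therefore expand
$p(\delta+A)=p_0+p_1A+p_2A^2+\dots$, where $p_j=p^{(j)}(\delta)/j!$, with an
error $O(\Gamma^{-4})$. Since $\langle A\rangle=2$ and $\langle A^2\rangle=m$,
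to this accuracy
\begin{equation}\label{large}
h_*=-2p_1-2mp_2,\qquad p(\delta)-g_0=mp_2,\qquad b_1=-\frac{8m}Vq''(\delta).
\end{equation}

At $h=h_*$, the coefficient $k_3$ is a linear functional of $p$. The term $p_0$
contributes nothing, as it gives $G=0$. The term $p_1A$ gives $G=-p_1(2-A)$,
and its contribution cancels as in (\ref{D0}). Hence
$k_3=kp_2+O(\Gamma^{-4})$, where $k$ is the value of (\ref{k3}) for $p=A^2$,
$p'=2A$, $p''=2$, and $G=-3m+2mA-A^2$. Using (\ref{mom}) and the identities
$AT=Q^2T-S$, $AQ^3=L_+Q^3+3Q^5$, we obtain
\begin{align*}
\langle T,GS\rangle&=-\tfrac1{16}(mV+n)+\langle T,Q^3\rangle
+3\langle S,Q^2S\rangle,\\
\langle\rho,GQ\rangle&=\tfrac5{16}mV+\langle T,Q^3\rangle
-3\langle\rho,Q^5\rangle,\\
2\langle T,p'Q\rangle+\langle S,p'S\rangle&=4\langle T,Q^3\rangle
+6\langle S,Q^2S\rangle .
\end{align*}
It follows that $k=-mV/2+n/8+6\langle\rho,Q^5\rangle$. The function
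$\rho_\perp=\rho+VQ/16-3VS/8$ is orthogonal to both $Q$ and $Q^3$, and in its
terms
\begin{equation}\label{k}
k=-\tfrac18(mV-n)+6\langle\rho_\perp,Q^5\rangle .
\end{equation}
Here $n<mV$ by Chebyshev's integral inequality with the weight $Q^2$, because
$r^2$ increases while $Q^4$ decreases. Although $\rho$ is not known in closed
form, we will prove that
\begin{equation}\label{sign}
\langle\rho_\perp,Q^5\rangle\le0,
\end{equation}
so that $k<0$. The proof is a Sturm-type comparison, in the spirit of Kwong's
work \cite{WK}. Primes now denote $d/dr$.

With a radial function $f$ associate $F_f=-rQ^2(f/Q)'$. Then
$L_+f=F_f'/(rQ)-2Q^2f$. Dividing by $Q^3$ and differentiating, we get
\[
{\cal M}F_f\equiv-\left(\frac{F_f'}{rQ^4}\right)'-\frac{2F_f}{rQ^2}
=-\left(\frac{L_+f}{Q^3}\right)' .
\]
For $f=S$, this gives ${\cal M}F_S=(Q^{-2})'>0$. Moreover,
\[
F_S=\tfrac12r^2(Q'^2-Q^2+Q^4)>0,
\]
because $Q'^2-Q^2+Q^4/2$ has the derivative $-2Q'^2/r$ and vanishes at
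infinity. For $f=\rho_\perp$, write $F=F_f$. As
$L_+\rho_\perp=Q(3V-r^2-VQ^2)/8$, we have
\begin{equation}\label{MF}
{\cal M}F=\tfrac18(Q^{-2})'\left(r^2+\beta^{-1}-3V\right),\qquad
\beta\equiv-\frac{Q'}{rQ}>0 .
\end{equation}

The function $r^2+\beta^{-1}$ is increasing. To see this, write the equation
for $Q$ as $r\beta'=r^2\beta^2-2\beta-1+Q^2$, and put
\[
Z=2r^2\beta^2-r\beta'=r^2\beta^2+2\beta+1-Q^2 .
\]
Then $(r^2+\beta^{-1})'=Z/(r\beta^2)$, while
\[
\frac{Q^2}{r^2}\left(\frac{r^2Z}{Q^2}\right)'
=2r\beta^2+2r\beta Q^2+4r\beta^2(1+r^2\beta)>0 .
\]
Integration from $r=0$ shows that $Z>0$. So ${\cal M}F$ can change sign only
from minus to plus as $r$ grows.

At large $r$, $F$ is positive, since it tends to zero and
$F'=rQ^2[(3V-r^2-VQ^2)/8+2Q\rho_\perp]<0$. On a bounded maximal interval
$(r_1,r_2)$ where $F>0$,
\[
\int_{r_1}^{r_2}(F_S{\cal M}F-F{\cal M}F_S)\,dr
=-\left[\frac{F_SF'-FF_S'}{rQ^4}\right]_{r_1}^{r_2}\ge0 .
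\]
(If $r_1=0$, the lower boundary term vanishes, as $F$ and $F_S$ are $O(r^2)$.)
Hence ${\cal M}F>0$ somewhere in this interval. Likewise, ${\cal M}F<0$
somewhere in each maximal interval where $F<0$. Consequently, a positive value
of $F$ cannot be followed by a negative one.

This means that $\rho_\perp/Q$ is first nondecreasing and then nonincreasing.
The set where $\rho_\perp>0$ is therefore an interval, with endpoints
$r_-<r_+\le\infty$. As $Q$ decreases,
\[
\rho_\perp\,[Q^2-Q^2(r_-)]\,[Q^2-Q^2(r_+)]\le0
\]
everywhere. Pairing this with $Q$, and using the two orthogonality relations,
we obtain (\ref{sign}).

Thus $a_1=16|k|p_2/V+O(\Gamma^{-4})$. Comparing this and (\ref{large}) with
(\ref{der}), we conclude that {\it for $D=1$ and sufficiently large $\Gamma$,
conditions (\ref{crit}) hold if}
\begin{equation}\label{resD1}
\frac1{\sqrt3}<\frac\delta\Gamma<\sqrt3 .
\end{equation}
Both constants are sharp in this limit. For $\delta/\Gamma>\sqrt3$ one has
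$b_1<0$, for $|\delta|/\Gamma<1/\sqrt3$ one has $a_1<0$, and for
$\delta/\Gamma\le-1/\sqrt3$ one has $h_*<0$.

Let us specify the scope of these results. They hold for $\varepsilon$ below a
threshold which depends on $\Gamma,\delta,D$ and $I$. We have not estimated
this threshold, or the size of the attraction domain. The window is narrow: at
$\omega=1$, its width in $\gamma_1$ is $O(\kappa^4)$. Nevertheless, it is an
open set in the space of the physical parameters
$(\gamma_0,\gamma_1,\kappa,\Gamma,\delta)$. Indeed, fix the last four, and
regard $\gamma_0$ as a function of $\omega$ along the soliton family. If
$d\gamma_0/d\omega$ vanished, the $\omega$-derivative of the soliton would be a
generalized eigenfunction attached to the phase mode. This is impossible for
$c>0$, so $\gamma_0$ can replace $\omega$ as a parameter throughout the window.

The Kerr term of the passive core does not enter (\ref{crit}), and may be
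dropped. On the other hand, a substantial passive loss is indispensable. If
$D\ge0$ and $1+\delta>\sqrt3\,\Gamma$, then $b_1<0$, and every fundamental
soliton is unstable. In particular, the regime $\Gamma\ll\omega$ considered in
Ref.~\cite{MW} does not extend to 2D. For $D=1$ and $\delta=0$, stability is
thus excluded at small and at large $\Gamma$. At intermediate $\Gamma$, the
criterion reduces that case to the signs of the integrals in (\ref{crit}),
which we have not determined.

Finally, the argument also applies in 1D. There $Q=\sqrt2\,{\rm sech}\,x$,
property (L) follows from integrability \cite{Kaup}, and
$g_0=h\langle X\rangle+\langle p\rangle$. Since $\langle Q,S\rangle=1/4\ne0$,
one takes $\phi^0=(\lambda S,Q)$ and $e=(-S,0)$ in the even sector. The two
small eigenvalues besides the symmetry modes are
$4\varepsilon k_1+O(\varepsilon^2)$ and $-4\varepsilon\mu+O(\varepsilon^2)$,
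where
\[
k_1=\partial_\omega\langle Q_\omega,[g_0-hX-p(\omega+\delta+DX)]Q_\omega\rangle
\big|_{\omega=1}
\]
is the slope of the net gain. The proof of (\ref{res}) and the nonlinear step
are unchanged. For $D=1$, under condition (\ref{bg}), the 1D soliton is
therefore stable if $k_1<0$ and unstable if $k_1>0$. This confirms the
stability conjecture of Ref.~\cite{MW} for weak coupling and any fixed
$\Gamma$.

In conclusion, we have proved that a detuned passive core can stabilize a 2D
Kerr soliton together with its background, with no saturation or nonlinear
loss. The dispersive part $q$ of the core's response supplies the restoring
force for the width which the Townes soliton lacks. The absorptive part $p$
protects the background and damps the oscillations of the width. The
inequalities (\ref{resD0}) and (\ref{resD1}) show where these effects act
together.

\begin{thebibliography}{99}
\bibitem{PS} L. M. Hocking and K. Stewartson, Proc. R. Soc. London A {\bf 326},
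289 (1972); N. R. Pereira and L. Stenflo, Phys. Fluids {\bf 20}, 1733 (1977).
\bibitem{MW} B. A. Malomed and H. G. Winful, Phys. Rev. E {\bf 53}, 5365
(1996); arXiv:patt-sol/9512002.
\bibitem{AM1} J. Atai and B. A. Malomed, Phys. Rev. E {\bf 54}, 4371 (1996).
\bibitem{AM2} J. Atai and B. A. Malomed, Phys. Lett. A {\bf 246}, 412 (1998).
\bibitem{SM} H. Sakaguchi and B. A. Malomed, Physica D {\bf 147}, 273 (2000).
\bibitem{Chaos} B. A. Malomed, Chaos {\bf 17}, 037117 (2007).
\bibitem{FP} G. Fibich and G. Papanicolaou, SIAM J. Appl. Math. {\bf 60}, 183
(1999); G. Fibich and D. Levy, Phys. Lett. A {\bf 249}, 286 (1998).
\bibitem{Paulau} P. V. Paulau, D. Gomila, P. Colet, B. A. Malomed, and
W. J. Firth, Phys. Rev. E {\bf 84}, 036213 (2011); arXiv:1102.1595.
\bibitem{Firth} W. J. Firth and P. V. Paulau, Eur. Phys. J. D {\bf 59}, 13
(2010).
\bibitem{Rev} B. A. Malomed, Chaos, Solitons \& Fractals {\bf 163}, 112526
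(2022).
\bibitem{WK} M. I. Weinstein, SIAM J. Math. Anal. {\bf 16}, 472 (1985);
M. K. Kwong, Arch. Rational Mech. Anal. {\bf 105}, 243 (1989); S.-M. Chang,
S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. {\bf 39}, 1070
(2007).
\bibitem{Li} Z. Li, {\it Mode stability for self-similar blowup of slightly
supercritical NLS: II. High-energy spectrum}, arXiv:2507.11259 (2025).
\bibitem{FMR} G. Fibich, F. Merle, and P. Rapha\"el, Physica D {\bf 220}, 1
(2006).
\bibitem{KS} T. Kapitula and B. Sandstede, Physica D {\bf 124}, 58 (1998).
\bibitem{Pruss} J. Pr\"uss, Trans. Amer. Math. Soc. {\bf 284}, 847 (1984).
\bibitem{Kaup} D. J. Kaup, Phys. Rev. A {\bf 42}, 5689 (1990).
\end{thebibliography}

\end{document}
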